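# Sharp moment dependence in the edge-averaging process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the worst-case expected $\varepsilon$-consensus time of the edge-averaging process with i.i.d. opinions in $L^p$, for all $n\ge3$, $1\le p\le\infty$ and $0<\varepsilon\le1$. This removes both the logarithmic gap and the restriction on $\varepsilon$ in a theorem of Zuo. It follows from a two-sided estimate valid for every law of the opinions, which also gives the exact order on $d$-dimensional grids. On infinite graphs of bounded degree, we show that the critical moment for almost sure convergence is $p=2$. This disproves a conjecture of Gantert and Vilkas.

## 1. Introduction

Let $G=(V,E)$ be a connected graph. Each edge carries an independent rate-one Poisson clock. When an edge rings, the opinions at its endpoints are replaced by their average. Write $f_t$ for the opinions at time $t$. Unless stated otherwise, the $f_0(v)$ are i.i.d. copies of a random variable $X$, independent of the clocks. When $|V|=n<\infty$, set
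$$\tau_\varepsilon=\inf\{t:\operatorname{osc}f_t\le\varepsilon\},\qquad \operatorname{osc}f=\max f-\min f .$$

### Previous results

For $|X|\le1$, Elboim, Peres and Peretz [EPP] proved $\mathbb E\tau_\varepsilon\le C\varepsilon^{-4}\log^2n$. They showed that this is sharp on cycles when $n$ is large in terms of $\varepsilon$.

For $\|X\|_p\le1$, $1<p<\infty$ and $Cn^{1/p-1}\log n<\varepsilon\le1$, Zuo [Z] proved
$$\mathbb E\tau_\varepsilon\le C\log^2(n/\varepsilon)\cdot\begin{cases}n^{3-p}\varepsilon^{-p},&p<2,\\ n^{2/p}\varepsilon^{-2}+\varepsilon^{-4},&p\ge2,\end{cases}$$
and $\mathbb E\tau_\varepsilon\le Cn^2\log(2/\varepsilon)$ for $p=1$. The lower bounds in [Z] leave a logarithmic gap, and sharp bounds on lattices are posed there as an open problem.

On infinite graphs of bounded degree, Gantert and Vilkas [GV] conjectured that $f_t(v)\to\mathbb EX$ almost surely whenever $X\in L^1$. This was proved in [EPP] for $X\in L^p$ with $p>4$. Finding the right condition is listed as open in [Z].

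### New results

Put $r=\min(p,2)$ and $\varepsilon_*=n^{1/r-1}$.

**Theorem 1.** Let $W_p(n,\varepsilon)$ be the supremum of $\mathbb E\tau_\varepsilon$ over connected $n$-vertex graphs and laws with $\|X\|_p\le1$. For all $n\ge3$, $1\le p\le\infty$ and $0<\varepsilon\le1$,
$$W_p(n,\varepsilon)\asymp\begin{cases}n^{3-p}\varepsilon^{-p},&\varepsilon\ge\varepsilon_*,\ p<2,\\ n^{2/p}\varepsilon^{-2}+\varepsilon^{-4}\log^2(en\varepsilon^2),&\varepsilon\ge\varepsilon_*,\ p\ge2,\\ n^2\log(e\varepsilon_*/\varepsilon),&\varepsilon\le\varepsilon_* .\end{cases}$$
The implied constants are absolute. The lower bound is attained on the path, and also on the cycle when $\varepsilon\ge1/n$.

Even for $p=\infty$ this improves [EPP], replacing $\log n$ by $\log(en\varepsilon^2)$. It also shows that the lower bound $c\varepsilon^{-4}$ stated in [Z] for $p>2$ requires $\varepsilon\gtrsim n^{-1/2}$.

A *$d$-dimensional grid* is a box $\{1,\dots,L\}^d$ or a torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$. For $\varepsilon_*\le\varepsilon\le1$ let
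$$R=\max\{n^{1/p}\varepsilon^{-1},\ \varepsilon^{-2}\log(en\varepsilon^2)\}.$$

**Theorem 2.** On a $d$-dimensional grid with $d\ge2$, for $1\le p\le\infty$ and $1/n\le\varepsilon\le1$,
$$\sup_{\|X\|_p\le1}\mathbb E\tau_\varepsilon\asymp_d\begin{cases}R^{2/d}+\log n,&\varepsilon\ge\varepsilon_*,\\ n^{2/d}\log(e\varepsilon_*/\varepsilon),&\varepsilon\le\varepsilon_*.\end{cases}$$

Both theorems follow from an estimate that needs no moment assumption. Let $Z=X-X'$, where $X'$ is an independent copy of $X$, and let $S_\ell$ be a sum of $\ell$ independent copies of $Z$. Define
$$q_\ell(y)=\mathbb P(|S_\ell|>\ell y),\qquad \pi_\ell(y)=\min\Big\{1,\frac n\ell\, q_\ell(y)\Big\},\qquad J(\varepsilon)=\int_\varepsilon^\infty q_n(y)\frac{dy}y .$$
Call $1,2,4,\dots$ *dyadic*. For $\theta>0$ put
$$H(\varepsilon)=\log\big(1+nq_1(\varepsilon)\big)+\sum_{\ell\le n\text{ dyadic}}\ell^\theta\pi_\ell(\varepsilon)+n^\theta J(\varepsilon).$$
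Let $H^-$ be the same expression with the integral in $J$ restricted to $[\varepsilon,n\varepsilon]$.

Write $\|\cdot\|$ for the $\ell^2(V)$ norm and $\mathcal E(g)=\sum_{uv\in E}(g(u)-g(v))^2$. We use the Faber–Krahn inequality
$$\|g\|^2\le A\,|\operatorname{supp}g|^\theta\,\mathcal E(g)\quad\text{whenever }|\operatorname{supp}g|\le n/2.\tag{FK}$$
Every connected graph satisfies it with $\theta=2$ and $A=1$. Grids satisfy it with $\theta=2/d$ and $A=A(d)$. Both facts are checked in Section 2.

**Theorem 3.** Let $X$ have any law, and let $\varepsilon>0$.

- (a) Under (FK), $\mathbb E\tau_{10\varepsilon}\le C(\theta,A)\,H(\varepsilon)$.
- (b) On the path with $n\ge3$ vertices, $\mathbb E\tau_{c\varepsilon}\ge cH(\varepsilon)$, where $\theta=2$ and $c>0$ is absolute.
- (c) On a $d$-dimensional grid, $\mathbb E\tau_{c\varepsilon}\ge cH^-(\varepsilon)$, where $\theta=2/d$ and $c=c(d)>0$.

In particular, up to constants the path is the slowest graph for every law: $\mathbb E^{G}\tau_{C\varepsilon}\le C\,\mathbb E^{\rm path}\tau_\varepsilon$.

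**Theorem 4.**

- (a) On every infinite connected graph of bounded degree, if $\mathbb EX^2<\infty$, then $f_t(v)\to\mathbb EX$ almost surely for every $v$.
- (b) For every $1\le p<2$ there are a tree of bounded degree, a vertex $o$ and a positive $X\in L^p$ such that $\limsup_{t\to\infty}f_t(o)=\infty$ almost surely.

The logarithms in earlier upper bounds come from a union bound over vertices. We instead wait only until the excess of $f_t$ over the target window is small in $\ell^2$. We then restart the process and remove that excess by a De Giorgi iteration.

## 2. Preliminaries

In Sections 2–5, the constants $c,C>0$ depend only on $(\theta,A)$ or on $d$.

### The process

For $e=uv$ let $a_e=\delta_u-\delta_v$ and $\nabla_eg=\langle a_e,g\rangle$. A ring of $e$ applies the matrix $I-\frac12a_ea_e^T$. Thus $f_t=M_tf_0$ for a random doubly stochastic matrix $M_t$, and $\operatorname{osc}f_t$ is non-increasing. We use the following standard facts [AL, GV, EPP].

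- On graphs of bounded degree, the rows and columns of $M_t$ are almost surely finitely supported.
- By time reversal, $M_t^T$ and $M_t$ have the same law.
- $\mathbb EM_t=P_t:=e^{-t\Delta/2}$, where $\Delta=\sum_ea_ea_e^T$. This is the semigroup of the walk that crosses each edge at rate $1/2$.
- For deterministic, finitely supported $f_0$,
$$\frac d{dt}\mathbb E\|f_t\|^2=-\frac12\mathbb E\,\mathcal E(f_t).\tag{1}$$

The proof of the next lemma starts from a variance identity that Sau [S] used on tori.

**Lemma 5.** If $G$ is finite or has bounded degree, and $g$ is finitely supported, then
$$\int_0^\infty\mathbb E\|M_tg-P_tg\|^2\,dt\le\tfrac12\|g\|^2 .$$

*Proof.* Put $g_s=M_sg$. The process $s\mapsto P_{t-s}g_s$ is a bounded $\ell^2$-valued martingale. It jumps by $-\frac12(\nabla_eg_{s-})P_{t-s}a_e$ when $e$ rings. Hence
$$\mathbb E\|g_t-P_tg\|^2=\frac14\sum_e\int_0^t\mathbb E(\nabla_eg_s)^2\,\|P_{t-s}a_e\|^2\,ds .$$
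For $\eta>0$ let $h=(\Delta+\eta)^{-1}a_e$ and $x=\nabla_eh=\int_0^\infty e^{-\eta u}\|P_ua_e\|^2du$. Then $x^2\le\langle h,(\Delta+\eta)h\rangle=x$. Letting $\eta\to0$ gives $\int_0^\infty\|P_ua_e\|^2du\le1$. The integral in the lemma is therefore at most $\frac14\int_0^\infty\mathbb E\,\mathcal E(g_s)\,ds$, which is at most $\frac12\|g\|^2$ by (1). ∎

### The Faber–Krahn inequality

Let $s=|\operatorname{supp}g|\le n/2$. In a connected graph, a maximizer of $|g|$ is joined to a zero of $g$ by a path of at most $s$ edges. So $\max g^2\le s\mathcal E(g)$, and $\|g\|^2\le s^2\mathcal E(g)$.

In a grid, a set of $k\le n/2$ vertices has at least $ck^{1-1/d}$ boundary edges [BL]. Applying this to the level sets of $g^2$ and using Cauchy–Schwarz gives
$$cs^{-1/d}\|g\|^2\le\sum_e|\nabla_e(g^2)|\le 2\sqrt d\,\|g\|\,\mathcal E(g)^{1/2},$$
which is (FK) with $\theta=2/d$.

Let $\bar g$ denote the average of $g$. Applying (FK) to the positive and negative parts of $g$ minus its median gives, for all $g$,
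$$\|g-\bar g\|^2\le An^\theta\mathcal E(g).\tag{2}$$

### Symmetric sums

Let $\xi_1,\dots,\xi_k$ be independent and symmetric, and let $|\alpha_i|\le1$. Lévy's inequalities and the contraction principle [LT, Proposition 2.3 and Theorem 4.4] state that each of
$$\mathbb P\Big(\max_j\Big|\sum_{i\le j}\xi_i\Big|>x\Big),\qquad \mathbb P\big(\max_i|\xi_i|>x\big),\qquad \mathbb P\Big(\Big|\sum_i\alpha_i\xi_i\Big|>x\Big)$$
is at most $2\,\mathbb P(|\sum_i\xi_i|>x)$.

In particular, if the $Z_w$ are independent copies of $Z$ and at least $\ell$ of the weights $b_w$ satisfy $|b_w|\ge\alpha>0$, then
$$\mathbb P\Big(\Big|\sum_wb_wZ_w\Big|>\alpha\ell y\Big)\ge\tfrac12q_\ell(y).\tag{3}$$
A union bound gives $q_{k\ell}\le kq_\ell$, so $\pi_\ell$ is non-increasing along dyadic $\ell$. Taking $k=\lceil n/\ell\rceil$ and using Lévy's inequality, we also get
$$q_\ell(\kappa y)\le2q_n(y),\qquad q_n(2y)\le4\kappa\, q_\ell(y)\qquad\text{if }n/\kappa\le\ell\le n.\tag{4}$$

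## 3. Proof of Theorem 3(a)

Assume (FK) and $n\ge2$ throughout this section.

### Removing a small excess

The next lemma combines De Giorgi's level-set iteration with an exponential supermartingale in the spirit of [EPP, Lemma 2.2].

**Lemma 6.** Let $f_0$ be deterministic, with $\|(f_0-b)_+\|^2\le a^2s$, where $a>0$ and $0<s\le n/2$. Let $\sigma$ be the first time at which $\max f_t\le b+2a$. Then $\mathbb Ee^{\sigma/2}\le\exp(Cs^\theta)$. In particular, $\mathbb E\sigma\le Cs^\theta$.

*Proof.* Put $a_k=2^{-k}a$, $s_k=2^{-k}s$, $b_0=b$ and $b_{k+1}=b_k+a_k$. Let $U_k(f)=\|(f-b_k)_+\|^2$. Since $(\frac{x+y}2)_+\le\frac{x_++y_+}2$, a ring of $e$ decreases $U_k$ by at least $\frac12(\nabla_e(f-b_k)_+)^2$.

Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time $t\ge\sigma_k$ at which $U_{k+1}(f_t)\le a_{k+1}^2s_{k+1}$. During $[\sigma_k,\sigma_{k+1})$ we have
$$a_k^2s_k/8<U_{k+1}\le U_k\le a_k^2s_k .$$
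The last inequality shows that $(f_t-b_{k+1})_+$ is supported on at most $s_k$ vertices. Let $d_e\ge0$ be the decrease in $U_{k+1}$ that a ring of $e$ would cause. By (FK),
$$\sum_ed_e\ge\delta:=\frac{a_k^2s_k}{16As_k^\theta}.$$
By subadditivity, $\sum_e(1-\exp(-d_e/\delta))\ge1-\exp(-1)>\frac12$. Hence $\exp(U_{k+1}(f_t)/\delta+t/2)$ is a supermartingale between $\sigma_k$ and $\sigma_{k+1}$. Optional stopping gives
$$\mathbb E\big[e^{(\sigma_{k+1}-\sigma_k)/2}\mid\mathcal F_{\sigma_k}\big]\le\exp(16As_k^\theta).$$
Once $s_k\le1$, we have $\max f_{\sigma_k}\le b_k+a_k\le b+2a$. Multiplying the displayed bounds proves the lemma. ∎

**Corollary 7.** There is $K=K(\theta,A)$ such that, for every vertex $v$ and every dyadic $\ell\le\max(1,n/16)$,
$$\mathbb P\big(\max_wM_t(v,w)>1/\ell\big)\le\exp(K\ell^\theta-t/2).$$

*Proof.* Row $v$ of $M_t$ has the law of the process started from $\delta_v$. A probability vector with maximum at most $1/j$ has squared norm at most $1/j$. Lemma 6 with $b=0$, $a=1/(4j)$ and $s=16j$ then controls the time until its maximum is at most $1/(2j)$. Apply this successively for the dyadic $j<\ell$. ∎

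### The excess is usually small

Define
$$\Phi_y(f)=\min_{\mu\in\mathbb R}\big\|(|f-\mu|-3y)_+\big\|^2 .$$

**Lemma 8.** Let $1\le\ell\le n$ be an integer. Let $M$ be a deterministic stochastic matrix in which $B$ rows contain an entry larger than $1/\ell$. Then for all $y>0$,
$$\mathbb P\big(\Phi_y(Mf_0)>\ell y^2\big)\le C\pi_\ell(y)+4\ell B\,q_1(y).$$

*Proof.* By scaling and translation, assume that $y=1$ and that $X$ has median $0$. Write $q=q_\ell(1)$. We may assume $q\le1/8$, since otherwise $\pi_\ell(1)\ge1/8$.

Lévy's inequality gives $1-(1-\mathbb P(|Z|>\ell))^\ell\le2q$, so $\ell\,\mathbb P(|Z|>\ell)\le4q$. Since $0$ is a median, $\mathbb P(|X|>\ell)\le2\mathbb P(|Z|>\ell)$. Let $Y_w$ be $f_0(w)$ clipped to $[-\ell,\ell]$. Then $Y=f_0$ except with probability $8nq/\ell$.

Let $\tilde Z$ be the difference of the clipped versions of $X$ and $X'$, so $|\tilde Z|\le\min(|Z|,2\ell)$. Let $\tilde S_k$ be the corresponding partial sums, and let $S^*=\max_{k\le\ell}|\tilde S_k|$. Condition on the unordered pairs $\{X_i,X_i'\}$. The contraction principle and Lévy's inequality give $\mathbb P(S^*>\ell)\le4q$.

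Following Hoffmann-Jørgensen, stop when $|\tilde S_k|$ first exceeds $x\ge0$. The overshoot is at most $2\ell$, so
$$\mathbb P(S^*>x+3\ell)\le4q\,\mathbb P(S^*>x).$$
Thus $\mathbb P(S^*>(3k-2)\ell)\le(4q)^k$ for $k\ge1$. For the convex function $\chi(x)=(|x|-3)_+^2$, this yields $\mathbb E\chi(\tilde S_\ell/\ell)\le Cq$.

Let $\mu=\mathbb EY_w$. By Jensen's inequality,
$$\mathbb E\chi\big((MY)(v)-\mu\big)\le\mathbb E\chi\Big(\sum_wM(v,w)\tilde Z_w\Big).$$
A probability vector with entries at most $1/\ell$ is a convex combination of uniform distributions on $\ell$-element sets. For such a row, the right side is at most $\mathbb E\chi(\tilde S_\ell/\ell)\le Cq$. For any row, it is at most $\mathbb E\chi(\tilde Z)\le4\ell^2q_1(1)$. Sum over $v$ and apply Markov's inequality. ∎

### Restarting the process

Write $\tau=\tau_{10\varepsilon}$, $\pi_\ell=\pi_\ell(\varepsilon)$ and $N=nq_1(\varepsilon)$. Let $m$ be the largest dyadic number at most $\max(1,n/16)$, so $n/32\le m\le n/2$. For dyadic $\ell\le m$ put
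$$t_\ell=2\log(1+N)+2(K+1)\ell^\theta,\qquad F_\ell=\{\Phi_\varepsilon(f_{t_\ell})>\ell\varepsilon^2\}.$$
Apply Lemma 8 conditionally on the clocks, and bound $\mathbb EB$ by Corollary 7. This gives
$$\mathbb P(F_\ell)\le C\pi_\ell+4\ell e^{-\ell^\theta}\frac N{1+N}\le C\pi_\ell+4\ell e^{-\ell^\theta}\pi_1.\tag{5}$$
Also put $F_{1/2}=\{\operatorname{osc}f_0>2\varepsilon\}$. Comparing every vertex with a fixed one gives $\mathbb P(F_{1/2})\le\pi_1$. Let $F=F_{1/2}\cap F_1\cap F_2\cap\dots\cap F_m$.

Off $F_{1/2}$ we have $\tau=0$. If $F_\ell$ fails for some $\ell\ge1$, let $\mu$ attain the minimum in $\Phi_\varepsilon(f_{t_\ell})$. Apply Lemma 6 to $\pm(f_{t_\ell}-\mu)$ with $b=3\varepsilon$, $a=\varepsilon$ and $s=\ell$. The conditional expectation of the remaining time until $\tau$ is at most $C\ell^\theta$. Splitting according to the first event that fails, and using (5),
$$\mathbb E[\tau;F^c]\le2\log(1+N)+C\sum_{\ell\le m\text{ dyadic}}\ell^\theta\,\mathbb P(F_{\ell/2})\le CH(\varepsilon).$$

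It remains to treat $F$. Let $\sigma$ be the first time $t\ge t_m$ at which all entries of $M_t$ are at most $1/m$. This stopping time depends only on the clocks. Corollary 7 gives $\mathbb P(\sigma>t_m+u)\le ne^{-m^\theta-u/2}$, so $\mathbb E(\sigma-t_m)\le C$.

Put $\operatorname{sd}(f)=n^{-1/2}\|f-\bar f\|$, and note that $\operatorname{sd}(f)\le3y+(\Phi_y(f)/n)^{1/2}$. Lemma 8 with $B=0$, followed by (4), gives
$$\mathbb P(\operatorname{sd}(f_\sigma)>128y)\le C\pi_m(32y)\le Cq_n(y).$$
Integrating against $dy/y$ over $y\ge\varepsilon$, we obtain
$$\mathbb E\log_+\frac{\operatorname{sd}(f_\sigma)}{128\varepsilon}\le CJ(\varepsilon).\tag{6}$$

From any deterministic profile $f$, (1) and (2) give $\mathbb E\operatorname{sd}(f_t)^2\le e^{-t/(2An^\theta)}\operatorname{sd}(f)^2$. By Markov's inequality, the expected time to reach $\operatorname{sd}^2\le\varepsilon^2/2$ is at most
$$Cn^\theta\Big(1+\log_+\frac{\operatorname{sd}(f)}{128\varepsilon}\Big).$$
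After that, Lemma 6 with $a=\varepsilon$ and $s=n/2$ gives $10\varepsilon$-consensus in expected time at most $Cn^\theta$. Using (5), (6) and the independence of $\sigma$ and $F_{1/2}$,
$$\mathbb E[\tau;F]\le(t_m+Cn^\theta)\,\mathbb P(F_m)+C\,\mathbb P(F_{1/2})+Cn^\theta J(\varepsilon)\le CH(\varepsilon).\qquad∎$$

## 4. Proof of Theorem 3(b) and (c)

Let $G$ be a grid and $\theta=2/d$. Run two independent initial profiles with the same clocks. Their difference reaches $2\varepsilon$-consensus once both have reached $\varepsilon$-consensus. So it suffices to prove the lower bounds when the $f_0(w)=Z_w$ are i.i.d. copies of $Z$.

For a deterministic $\varphi$ with $\sum_v\varphi(v)=0$, put $\varphi_t=M_t^T\varphi$. For fixed $t$, it is independent of $f_0$ and has the law of the process started from $\varphi$. Moreover,
$$|\langle\varphi_t,f_0\rangle|=|\langle\varphi,f_t\rangle|\le\|\varphi\|_1\operatorname{osc}f_t.\tag{7}$$
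We treat the three terms of $H$ in turn.

**Step 1: the first term.** Choose at least $cn$ edges such that no edge of $G$ meets two of them. For each chosen edge, consider the event that its initial opinions differ by more than $\varepsilon$ and no edge meeting it rings by time $t$. These events are independent. By (3), each has probability at least $\frac12q_1(\varepsilon)e^{-4dt}$. Hence
$$\mathbb E\tau_\varepsilon\ge c\int_0^\infty\min\{1,nq_1(\varepsilon)e^{-4dt}\}\,dt\ge c\log(1+nq_1(\varepsilon))\ge c\pi_1(\varepsilon).$$

**Step 2: the second term.** Let $\ell\le c_1n$ be dyadic, with $c_1$ small. Choose $k\ge cn/\ell$ disjoint cubes $Q_1,\dots,Q_k$ of side $\rho=\lceil(2\ell)^{1/d}\rceil$. Let $\varphi^i$ be the function $(1-\operatorname{dist}(\cdot,Q_i)/\rho)_+$ minus its average. Then
$$\varphi^i\ge\tfrac34\text{ on }Q_i,\qquad\|\varphi^i\|_1\le C\ell,\qquad\mathcal E(\varphi^i)\le C\ell^{1-\theta}.$$
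Take $t=c_2\ell^\theta$ with $c_2$ small. Then
$$\mathbb E\|\varphi^i_t-\varphi^i\|^2\le2\langle\varphi^i,(I-P_t)\varphi^i\rangle\le t\,\mathcal E(\varphi^i)\le\ell/32 .$$
Call $i$ *good* if $\varphi_t^i\ge\frac12$ at $\ell$ or more vertices of $Q_i$. Since $|Q_i|\ge2\ell$, Markov's inequality shows that $i$ is good with probability at least $\frac12$. So with probability at least $\frac13$, at least $k/4$ indices are good. Condition on such a realization of the clocks.

The variables $Y_i=\sum_{w\in Q_i}\varphi_t^i(w)Z_w$ are independent. By (3), with probability at least $c\pi_\ell(\varepsilon)$ some $|Y_i|$ exceeds $\ell\varepsilon/2$. Let $I$ be the least such index.

We now use a sign flip, as [Z] does for a single vertex. Changing the signs of all $Z_w$ with $w\in Q_i$ preserves their law and the event $\{I=i\}$. At least one of the two configurations satisfies $|\langle\varphi^i_t,f_0\rangle|\ge|Y_i|$. By (7),
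$$\mathbb P(\tau_{c\varepsilon}>c_2\ell^\theta)\ge c\pi_\ell(\varepsilon).$$
Multiplying by $\ell^\theta$ and summing over dyadic $\ell\le c_1n$ bounds this part of the second term by $C\,\mathbb E\tau_{c\varepsilon}$. There are boundedly many dyadic $\ell\in(c_1n,n]$. They are covered by the monotonicity of $\pi_\ell$, together with Step 1 if $c_1n<1$.

**Step 3: the third term.** Suppose that $\varphi$ has mean zero and $|\varphi|\le1$. Suppose also that for every $t<T$ there is $t'\ge t$ with
$$\mathbb P\big(|\varphi_{t'}|\ge ce^{-C_1t/n^\theta}\text{ at }cn\text{ or more vertices}\big)\ge\tfrac12.\tag{8}$$
Then (3), (4) and (7) give $\mathbb P(\tau_{c\varepsilon}>t)\ge c\,q_n(\varepsilon e^{C_1t/n^\theta})$ for $t<T$. Integrating,
$$\mathbb E\tau_{c\varepsilon}\ge cn^\theta\int_\varepsilon^{\varepsilon\exp(C_1T/n^\theta)}q_n(y)\frac{dy}y .$$
Since $q_n$ is non-increasing, it suffices to prove (8) with $T=\infty$ on the path, and with $T\ge cn^\theta\log n$ on grids.

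*The path.* We use a sine test function, as in Wilson's method [W]. Let $h=\lfloor n/3\rfloor$, $m=n-2h+2\ge3$ and $\kappa=1-\cos(\pi/m)$. Then $\kappa\le\min(\frac12,Cn^{-2})$. Put $\psi_i=\sin(\pi(i-h+1)/m)$ for $h\le i\le n-h$, and $\psi_i=0$ otherwise.

For a non-decreasing profile $g$, let $\gamma_i=g(i+1)-g(i)$ and $Y=\sum_i\psi_i\gamma_i$. A ring of $\{i,i+1\}$ preserves monotonicity. It changes $Y$ by
$$\gamma_i\Big(\frac{\psi_{i-1}+\psi_{i+1}}2-\psi_i\Big)\ge-\kappa\psi_i\gamma_i .$$
It therefore decreases $\log Y$ by at most $2\kappa\psi_i\gamma_i/Y$. Summing over $i$, the downward jumps of $\log Y$ during $[0,t]$ have expected total size at most $2\kappa t$. Hence $Y_t\ge Y_0e^{-4\kappa t}$ with probability at least $\frac12$.

Let $\varphi$ be the mean-zero increasing unit step across an edge that maximizes $\psi$, so $Y_0\ge\frac12$. Since $g(n-h+1)-g(h)\ge Y$, we have $|g|\ge Y/2$ on the first $h$ vertices or on the last $h$ vertices. This proves (8) for all $t$, with $t'=t$.

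*Grids.* Let $\varphi(x)=\cos(2\pi x_1/L)$ on the torus, and $\varphi(x)=\cos(\pi(x_1-\frac12)/L)$ on the box. Then $P_t\varphi=e^{-\lambda t}\varphi$ with $\lambda\asymp L^{-2}=n^{-\theta}$. Also $\|\varphi\|^2=n/2$, so $|\varphi|\ge\frac12$ at $n/3$ or more vertices.

By Lemma 5, some $t'\in[t,t+1/\lambda]$ satisfies $\mathbb E\|\varphi_{t'}-e^{-\lambda t'}\varphi\|^2\le\lambda n/4$. So with probability at least $\frac12$, the two functions differ by more than $\frac14e^{-\lambda t'}$ at no more than $8\lambda ne^{2\lambda t'}$ vertices. For $t\le T=(\log L)/(2\lambda)$ and $L$ large, this number is at most $n/6$. This proves (8).

For bounded $L$, the third term of $H^-$ is at most $Cq_n(\varepsilon)\le C\pi_1(\varepsilon)$, and Step 1 applies. ∎

## 5. Proof of Theorems 1 and 2

Let $\theta=2/d$, with $d=1$ for Theorem 1. For $0<\varepsilon\le1$ define
$$\Psi(\varepsilon)=\begin{cases}n^\theta\log(e\varepsilon_*/\varepsilon),&\varepsilon<\varepsilon_*,\\ n^{3-p}\varepsilon^{-p},&\varepsilon\ge\varepsilon_*,\ d=1,\ p<2,\\ R^\theta+\log n,&\text{otherwise.}\end{cases}$$
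In the last case $p\ge\theta$. We record three elementary facts.

- For $\varepsilon\ge\varepsilon_*$, we have $\log(en)\le R\le n$, with $R=n$ at $\varepsilon=\varepsilon_*$. Thus $\Psi$ has the order claimed in both theorems.
- $\Psi(\varepsilon')\asymp\Psi(\varepsilon)$ whenever $\varepsilon/2\le\varepsilon'\le\varepsilon$.
- If $p<2$ and $\varepsilon\ge\varepsilon_*$, then $R\le2n^{1/p}/\varepsilon=2n\varepsilon_*/\varepsilon$. Hence $R^2\le4n^2(\varepsilon_*/\varepsilon)^p=4n^{3-p}\varepsilon^{-p}$.

### Upper bounds

By Theorem 3(a), scaling and the second fact, it suffices to prove $H(10\varepsilon)\le C\Psi(\varepsilon)$ when $\|Z\|_p\le1$. Conditioning on the $|Z_i|$ gives $\mathbb E|S_n|^r\le\mathbb E(\sum_iZ_i^2)^{r/2}\le n$. That is, $\|S_n/n\|_r\le\varepsilon_*$.

If $\varepsilon<\varepsilon_*$, the first two terms of $H$ are $O(n^\theta)$. Jensen's inequality gives
$$J(\varepsilon)=\mathbb E\log_+\frac{|S_n|}{n\varepsilon}\le\log(1+\varepsilon_*/\varepsilon),$$
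as required.

Now let $\varepsilon\ge\varepsilon_*$. The first term is at most $\log(1+n)$, and the dyadic $\ell\le R$ contribute $O(R^\theta)$ to the second.

*The terms $R<\ell\le n$.* Put
$$h=\log(en/R),\qquad u=\frac h{\varepsilon\ell},\qquad Z'=Z\,\mathbf 1_{|Z|\le\varepsilon\ell}.$$
Then $1\le h\le\log(en\varepsilon^2)\le\varepsilon^2R$, so $u\le\varepsilon\le1$. We also have $\ell u^r\le h$. For $r=2$ this holds because $\ell u^2=hu/\varepsilon$. For $r=p<2$, use $n\le(\varepsilon R)^p$ to get $\ell u^p\le h^2R/n\le h$.

For $|x|\le1$ we have $\cosh x-1\le|x|^r$. For $1\le x\le h$, convexity of $x-p\log x$ gives $e^x\le x^p(e+e^hh^{-p})$. Since $|uZ'|\le h$,
$$\ell\,\mathbb E(\cosh(uZ')-1)\le4\ell u^r+\ell e^h(\varepsilon\ell)^{-p}\le4h+e(R/\ell)^{p-1}\le7h .$$
For $p=\infty$ only the range $|x|\le1$ occurs, and the final bound still holds. By Chernoff's inequality, a sum of $\ell$ copies of $Z'$ exceeds $10\varepsilon\ell$ in absolute value with probability at most $2e^{-3h}\le(R/n)^3$. Therefore
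$$\pi_\ell(10\varepsilon)\le n\,\mathbb P(|Z|>\varepsilon\ell)+(R/\ell)^3 .$$
The second summand contributes $O(R^\theta)$ to $H$. The first vanishes if $p=\infty$. For finite $p$ we have $\sum_{\ell\text{ dyadic}}\ell^p\,\mathbb P(|Z|>\varepsilon\ell)\le2\varepsilon^{-p}$, so the first summand contributes at most
$$2n\varepsilon^{-p}\max(R^{\theta-p},n^{\theta-p}).$$
This is at most $2R^\theta$ if $p\ge\theta$. Otherwise it equals $2n^{3-p}\varepsilon^{-p}$.

*The third term.* If $p\le2$, then $J(\varepsilon)\le(\varepsilon_*/\varepsilon)^p\le(R/n)^p$. Hence $n^\theta J(\varepsilon)\le\Psi(\varepsilon)$.

If $p>2$, let $s=\min(p,4)$. Truncating at $ny$ and taking fourth moments gives $q_n(y)\le n(ny)^{-s}+3(ny^2)^{-2}$. Thus
$$J(\varepsilon)\le n(n\varepsilon)^{-s}+(n\varepsilon^2)^{-2}\le2(R/n)^2,$$
and $n^\theta J(\varepsilon)\le2R^\theta$. This completes the upper bounds.

### Lower bounds

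We use two families of laws, both with $\|X\|_p=1$.

- *Signs:* $X=\pm1$ with equal probability. The standard lower bound for binomial tails gives $q_\ell(y)\ge ce^{-C\ell y^2}$ for $0<y\le1$.
- *Spikes of height $x\ge n^{1/p}$*, for $p<\infty$: $X=x$ with probability $x^{-p}$, and $X=0$ otherwise. Consider the event that exactly one of the $2\ell$ variables in $S_\ell$ is nonzero. It gives $q_\ell(y)\ge c\ell x^{-p}$ for $\ell\le n$ and $y<x/\ell$.

First let $\varepsilon\ge\varepsilon_*$.

1. Take spikes of height $x=n^{1/p}$ and the largest dyadic $\ell\le x/\varepsilon$. This gives $H^-(\varepsilon/2)\ge c(n^{1/p}/\varepsilon)^\theta$. For $p=\infty$ this term is dominated by the one in item 3.
2. If $d=1$ and $p<2$, take spikes of height $n\varepsilon$ and the largest dyadic $\ell\le n$. This gives $H^-(\varepsilon/2)\ge cn^{3-p}\varepsilon^{-p}$.
3. For signs, the first term of $H^-$ is at least $c\log n$. Let $\ell$ be the largest dyadic number at most $\varepsilon^{-2}\log(en\varepsilon^2)$. For small $c$ we have $q_\ell(c\varepsilon)\ge c(n\varepsilon^2)^{-1/2}$, while $n/\ell\ge\frac12(n\varepsilon^2)^{1/2}$. So $H^-(c\varepsilon)\ge c\ell^\theta+c\log n$.

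Next let $\varepsilon<\varepsilon_*$. Use spikes of height $n^{1/p}$ if $p<2$, and signs otherwise. In both cases $q_n(\varepsilon_*/2)\ge c$, so $J(\varepsilon/(2e))\ge c\log(e\varepsilon_*/\varepsilon)$. If $\varepsilon\ge1/n$, the same bound holds for the truncated integral.

Theorem 3(b,c) and the second fact about $\Psi$ now give the lower bounds for $\varepsilon\le c_0$, for some $c_0=c_0(d)>0$.

For $c_0<\varepsilon\le1$, we have $\tau_\varepsilon\ge\tau_1$ and $\Psi(\varepsilon)\asymp\Psi(1)$. So it remains to treat $\varepsilon=1$. By Theorem 3(c), $\mathbb E\tau_1\ge cH^-(C_0)$ for some $C_0\ge1$. The terms of $\Psi(1)$ are obtained as follows.

- Spikes of height $2C_0n$ give $n^{3-p}$ when $d=1$ and $p<2$.
- If $n^{1/p}\ge2C_0$, spikes of height $n^{1/p}$ give $n^{\theta/p}$. Otherwise $n^{\theta/p}=O(\log n)$.
- Step 1 of Section 4, applied directly to signs, gives $\mathbb E\tau_1\ge c\log n$.

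Only the term $\log^2n$ remains, for $d=1$ and $n$ large. Use signs, and let $k=\lfloor\frac14\log_2n\rfloor$. With probability tending to one, there are a run of $+1$'s and a run of $-1$'s, each of length $2k+1$. Condition on such an $f_0$, and let $v$ be the centre of either run. Chebyshev's inequality for the walk gives $\mathbb E|f_t(v)-f_0(v)|\le2t/k^2$. At $t=k^2/16$, with probability at least $\frac12$ both centres have changed by less than $\frac12$. On that event $\tau_1>t$. ∎

## 6. Proof of Theorem 4

### (a) Finite variance suffices

We may assume $\mathbb EX=0$ and $\mathbb EX^2=1$. Put $h_t=\sum_wP_t(v,w)f_0(w)$. Then
$$\mathbb E(f_t(v)-h_t)^2=\mathbb E\|M_t^T\delta_v-P_t\delta_v\|^2 .$$
By time reversal and Lemma 5,
$$\mathbb E\int_0^\infty(f_t(v)-h_t)^2\,dt\le\tfrac12.\tag{9}$$

On an infinite graph, $\mathbb E\|M_t\delta_v\|^2\le8t^{-1/2}$ [EPP, Lemma 2.2]. Hence $\mathbb Eh_t^2=\|P_t\delta_v\|^2\le8t^{-1/2}$. By the spectral theorem, the $L^2$ derivative of $h_t$ satisfies
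$$\|h_t'\|_{L^2}=\|\tfrac12\Delta P_t\delta_v\|\le t^{-1}\|P_{t/2}\delta_v\|\le Ct^{-5/4}.$$
So $\int_1^\infty|h_t'|\,dt<\infty$ almost surely, and the continuous version of $h_t$ converges. Its limit is $0$, since $\mathbb Eh_t^2\to0$. Together with (9), this shows that for each $\eta>0$ the set
$$\mathcal T=\{t:|f_t(v)|>\eta\}$$
almost surely has finite Lebesgue measure.

We finish with a holding-time argument, as in [EPP]. Put $\sigma_0=0$ and $\sigma_{k+1}=\inf(\mathcal T\cap[\sigma_k+1,\infty))$. Let $k\ge1$ and suppose $\sigma_k<\infty$. Given the past, with probability $e^{-\deg v}$ no edge at $v$ rings during $(\sigma_k,\sigma_k+1]$, and this interval then lies in $\mathcal T$. By the conditional Borel–Cantelli lemma, $\mathcal T$ has infinite measure almost surely on the event that all $\sigma_k$ are finite. Hence $\mathcal T$ is almost surely bounded. ∎

### (b) No smaller moment suffices

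The idea is that one large opinion fills a subtree, which then drains slowly. During that time the clocks have many chances to ring in order along the path to $o$.

Choose an integer $b\ge1$ and a number $\alpha$ such that
$$p<\alpha<\frac{2b+2}{b+3}.$$
Let $\mathbb P(X>x)=x^{-\alpha}$ for $x\ge1$, so $X\in L^p$. Put $D=2^{b+2}$. Constants below depend only on $b$.

Take a ray $o=z_0,z_1,z_2,\dots$. For each $j\ge1$, make $z_j$ the root of a complete $D$-ary tree $T_j$ of depth $(2b+2)j$. The resulting tree has maximum degree $D+2$. Write
$$\Lambda=D^{(b+2)j},\qquad k=(b+1)j .$$
Then $(D+2)^k\le(2D)^k=2^{-j}\Lambda$.

**Lemma 9.** For all large $j$ and every leaf $w$ of $T_j$,
$$\mathbb P\Big(\sup_tM_t(o,w)\ge c\,2^{-k}/\Lambda\Big)\ge c .$$

*Proof.* Start the process from $\delta_w$. Let $u$ be the ancestor of $w$ at depth $bj$ in $T_j$. It has $\Lambda$ leaves below it, and its distance from $o$ is $k$. Let $\xi_t=M_t(u,w)$ be the value at $u$. We first show that $\xi_t$ is of order at least $1/\Lambda$ for an expected time of order $\Lambda$.

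Consider the walk with semigroup $P_t$. Let $e_i$ be its expected time to go from a vertex $i$ levels above the leaves to that vertex's parent. Then $e_0=2$ and $e_i=2+De_{i-1}$, so $e_i\le4D^i$. The walk from $w$ therefore hits $u$ in expected time at most $4\Lambda$. With probability at least $\frac12e^{-(D+2)/2}$, it hits $u$ by time $8\Lambda$ and stays there for one unit of time. Hence
$$\int_0^{9\Lambda}\mathbb E\xi_t\,dt\ge c_1>0.\tag{10}$$

By symmetry, $M_t(u,w')$ has the same law for all $\Lambda$ leaves $w'$ below $u$. Therefore $\mathbb E\xi_t\le1/\Lambda$. For the same reason, Lemma 5 with $g=\delta_u$ and time reversal give $\int_0^\infty\operatorname{Var}\xi_t\,dt\le1/(2\Lambda)$. Thus
$$\int_0^{9\Lambda}\mathbb E\xi_t^2\,dt\le10/\Lambda.\tag{11}$$

Let $\beta=c_1/(18\Lambda)$, and let $\Gamma$ be the Lebesgue measure of $\{t\le9\Lambda:\xi_t\ge\beta\}$. The event $\{\xi_t\ge\beta\}$ carries at least $c_1/2$ of the integral in (10). Cauchy–Schwarz and (11) then give $\mathbb E\Gamma\ge c_1^2\Lambda/40$.

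Let $u=v_0,v_1,\dots,v_k=o$ be the path from $u$ to $o$. Begin an *attempt* at the first time that $\xi_t\ge\beta$. In an attempt, for $i=0,\dots,k-1$ in turn, wait for the next ring of an edge at $v_i$. Continue if that edge is $v_iv_{i+1}$, and otherwise declare failure. After a failure, begin a new attempt as soon as $\xi_t\ge\beta$, possibly at once. Stop at the first success.

All values are nonnegative, so a success makes the value at $o$ at least $2^{-k}\beta$. Given the past, each attempt succeeds with probability at least $(D+2)^{-k}$ and has expected duration at most $k$. The expected total duration of all attempts is therefore at most $k(D+2)^k\le k2^{-j}\Lambda$.

If no attempt succeeds, then $\Gamma$ is at most this total duration. Hence
$$c_1^2\Lambda/40\le\mathbb E\Gamma\le9\Lambda\,\mathbb P(\text{success})+k2^{-j}\Lambda .$$
Since $k2^{-j}\to0$, the lemma follows. ∎

Let $x_j=D^{(b+3)j}$, so that $2^{-k}x_j/\Lambda=2^j$. Fix $s\ge0$, and let $\mathcal F_s$ be generated by $f_0$ and the clocks up to time $s$.

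Independently for each leaf of $T_j$, with probability $e^{-s}x_j^{-\alpha}$ its initial opinion exceeds $x_j$ and its edge has not rung by time $s$. The expected number of such leaves is $e^{-s}D^{(2b+2-\alpha(b+3))j}$, which grows exponentially in $j$. By Borel–Cantelli, almost surely for all large $j$ there is a leaf $w$ of $T_j$ with $f_s\ge x_j\delta_w$.

The dynamics is linear and preserves order. So the Markov property and Lemma 9 give $\mathbb P(\sup_tf_t(o)\ge c2^j\mid\mathcal F_s)\ge c$ for all large $j$. Therefore
$$\mathbb P\big(\sup_tf_t(o)=\infty\mid\mathcal F_s\big)\ge c\quad\text{almost surely},$$
with $c$ independent of $s$. By Lévy's zero–one law, $\sup_tf_t(o)=\infty$ almost surely. Since $f_t(o)$ takes finitely many values on each bounded time interval, $\limsup_{t\to\infty}f_t(o)=\infty$. ∎
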